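\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\1}{\mathds{1}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[A real-variable proof of orthonormal restriction theorems]{A real-variable proof of the restriction and Strichartz inequalities for orthonormal functions}
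\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Frank and Sabin that extends the Stein--Tomas inequality to orthonormal systems, for all admissible exponents and with the optimal Schatten class. The same argument yields their Strichartz inequality in its full range. We use no analytic family of operators and no interpolation theorem. Instead, a cutoff function with vanishing integral splits the operator into a part controlled by Plancherel's theorem and a Hilbert--Schmidt part. As a complement, we recover in this way their bounds for cones, for hyperboloids and for the resolvent of the Laplacian.
\end{abstract}

\maketitle

\section*{Introduction}

Fourier restriction theory measures how the curvature of a hypersurface $S\subset\R^N$, $N\ge2$, forces a superposition of plane waves with frequencies in $S$,
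$$
\cE_Sf(x)=(2\pi)^{-N/2}\int_S e^{ix\cdot\xi}f(\xi)\,d\sigma(\xi),
$$
to decay at infinity. Here $\sigma$ is the surface measure. If $S$ is compact and its Gauss curvature does not vanish, then $|\cE_Sf|^2\in L^{q'}(\R^N)$ for all $f\in L^2(S)$ and $1\le q\le(N+1)/2$, where $q'=q/(q-1)$. This is the theorem of Tomas \cite{Tomas} and Stein \cite{Stein86}. Strichartz \cite{Strichartz} found its analogue for quadratic surfaces.

Frank and Sabin \cite{FS} proved that for orthonormal functions $f_j\in L^2(S)$, and in the same range of $q$,
\begin{equation}\label{eq:intro-ON}
\Big\|\sum_j\nu_j|\cE_Sf_j|^2\Big\|_{L^{q'}(\R^N)}\le C\norm{\nu}_{\ell^{\alpha'}},\qquad \alpha=\frac{(N-1)q}{N-q}.
\end{equation}
Estimating the terms one at a time only gives $\norm{\nu}_{\ell^1}$ on the right. The gain comes from orthogonality, and $\alpha'$ cannot be increased. In terms of $T_S=\cE_S\cE_S^*$ and the Schatten classes $\gS^\alpha$, inequality \eqref{eq:intro-ON} reads
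\begin{equation}\label{eq:intro-Schatten}
\norm{W_1T_SW_2}_{\gS^\alpha}\le C\norm{W_1}_{L^{2q}(\R^N)}\norm{W_2}_{L^{2q}(\R^N)}.
\end{equation}
For the paraboloid, the corresponding statement is the Strichartz inequality
\begin{equation}\label{eq:intro-Str}
\Big\|\sum_j\nu_j|e^{it\Delta}f_j|^2\Big\|_{L^p_tL^q_x(\R\times\R^d)}\le C\norm{\nu}_{\ell^{2q/(q+1)}},\qquad\frac2p+\frac dq=d,\quad 1\le q<\frac{d+1}{d-1}.
\end{equation}
It is due to Frank, Lewin, Lieb and Seiringer \cite{FLLS} for $q\le1+2/d$ and to Frank and Sabin \cite{FS} in general. The purpose of this paper is to prove \eqref{eq:intro-ON}--\eqref{eq:intro-Str} by elementary means.

The proof in \cite{FS}, see also \cite{FS2}, embeds $T_S$ in the analytic families of Stein and Strichartz. It requires the analytic continuation of a family of distributions, bounds on two boundary lines with controlled growth, and Stein's interpolation theorem in its version for Schatten classes. In the compact case a second complex interpolation produces the exponent $\alpha$. Real interpolation can replace analytic families for a single function \cite{KT,BS}, and it was applied to Hilbert--Schmidt bounds for orthonormal systems in \cite{BHLNS}.

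Our argument is as follows. Consider the critical case $\alpha=2q=N+1$, and write a piece of $S$ as a graph, so that $T_S$ has a kernel of size $O(|t-t'|^{-(N-1)/2})$ in suitable coordinates $(t,x)\in\R\times\R^{N-1}$. Round $W_1$ and $W_2$ to powers of two. For $\lambda\in2^\Z$, multiply the kernel of $W_1T_SW_2$ by
$$
\phi\left(\frac{W_1(t,x)\,W_2(t',x')\,(t-t')}{\lambda}\right),\qquad\text{where }\phi=1\text{ on }[-1,1]\text{ and }\int_\R\phi=0.
$$
By Plancherel's theorem, the resulting operator has norm $O(\lambda)$. The remainder $H_\lambda$ therefore accounts for all singular values much larger than $\lambda$. Its kernel vanishes unless $\lambda<W_1W_2|t-t'|$, so that summing a geometric series gives
$$
\norm{W_1T_SW_2}_{\gS^{N+1}}^{N+1}\le C\sum_\lambda\lambda^{N-1}\norm{H_\lambda}_{\gS^2}^2\le C\int W_1^{N+1}\int W_2^{N+1}.
$$
All other exponents follow from the inequalities of Bessel and H\"older.

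Several parts of this argument have precedents. Cutting the kernel of $T_S$ at dyadic scales is Tomas's idea \cite{Tomas}, and summed forms of his bounds serve as input for complex interpolation in Tao's notes \cite{Tao}. Splitting an operator into a bounded part and a Hilbert--Schmidt part along dyadic level sets is Cwikel's method \cite{Cwikel}. A version of it with a general function of the product of two weights appears in \cite{HKRV}.

The closest work is that of Hadama and Toyoshima \cite{HT}, who settled the weak-type form of \eqref{eq:intro-Str} at $q=(d+1)/(d-1)$, $d\ge2$. We do not reprove that endpoint result. They too round the weight to powers of two, cut at a time scale depending on the two levels, and estimate the far part in $\gS^2$. To handle the near part they decompose it further, split the spectrum of the operator into dyadic bands, and select a favourable band. This gives a weak Schatten bound, from which \eqref{eq:intro-Str} follows by real interpolation. What we add is the combination of the time scale $\lambda/(W_1W_2)$ with the condition $\int\phi=0$. It bounds the whole near part in operator norm, however many levels are present, and leads directly to the strong inequality.

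The paper is divided into four sections.

\begin{itemize}[leftmargin=*]
\item Section \ref{sec:principle} contains the splitting argument (Proposition \ref{prop:split}), its application to dispersive kernels (Proposition \ref{prop:graph}), and the passage to orthonormal systems.

\item Section \ref{sec:restriction} proves the main result, the restriction theorem for compact surfaces (Theorem \ref{thm:compact}).

\item Section \ref{sec:strichartz} proves the Strichartz inequality (Theorem \ref{thm:strichartz}).

\item Section \ref{sec:sobolev}, on which nothing else depends, derives from Proposition \ref{prop:split} the resolvent bounds of \cite{FS} (Theorem \ref{thm:resolvent}) and the restriction theorem for the remaining quadratic surfaces (Theorem \ref{thm:quadrics}).
\end{itemize}

\section{A real-variable estimate in Schatten spaces}\label{sec:principle}

We write $D=-i\nabla$ and normalize the Fourier transform to be unitary. For $1\le r<\infty$, the norm $\norm{K}_{\gS^r}$ is the $\ell^r$ norm of the singular values of $K$, and we set it equal to $+\infty$ if $K$ is not compact. Multiplication by a contraction does not increase this norm, and $\norm{KL}_{\gS^r}\le\norm{K}_{\gS^{2r}}\norm{L}_{\gS^{2r}}$; see \cite[Ch.~2]{Simon}. We call a measurable function \emph{simple} if it takes finitely many values and vanishes outside a bounded set.

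\begin{proposition}\label{prop:split}
Let $r>2$, $A>0$, and let $T$ be defined on compactly supported functions in $L^2(\R^N)$. Assume that for every $n\in\Z$ there are bounded functions $m_n$, $k_n$ such that $Tf=m_n(D)f+k_n*f$, and that almost everywhere
\begin{equation}\label{eq:hyp}
\sum_{n\in\Z}2^{-n}|m_n(\xi)|\le A,\qquad\sum_{n\in\Z}2^{n(r-2)}|k_n(x)|^2\le b(x).
\end{equation}
Then, for all simple $W_1,W_2$,
\begin{equation}\label{eq:split}
\norm{W_1TW_2}_{\gS^r}^r\le C_rA^{r-2}\iint|W_1(x)|^r\,b(x-y)\,|W_2(y)|^r\,dx\,dy.
\end{equation}
\end{proposition}

\begin{proof}
Replace $W_1,W_2$ by their moduli, with each non-zero value rounded up to a power of two. This does not decrease the left side, and it multiplies the right side by at most $4^r$. We may thus assume that
$$
W_1=\sum_j2^j\1_{E_j},\qquad W_2=\sum_l2^l\1_{F_l},
$$
where the sums are finite, the $E_j$ are disjoint and the $F_l$ are disjoint. Fix $n\in\Z$. Between $E_j$ and $F_l$ we use the decomposition of $T$ with index $n-j-l$. This gives $W_1TW_2=B_n+H_n$, where
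$$
B_n=\sum_{j,l}2^{j+l}\,\1_{E_j}\,m_{n-j-l}(D)\,\1_{F_l}
$$
and $H_n$ has the kernel $2^{j+l}k_{n-j-l}(x-y)$ on $E_j\times F_l$ and zero elsewhere.

Let $f,g$ be unit vectors in $L^2(\R^N)$, and put $f_l=\1_{F_l}f$, $g_j=\1_{E_j}g$. By Plancherel's theorem,
$$
|\langle g,B_nf\rangle|\le2^n\int\sum_{j,l}\frac{|m_{n-j-l}|}{2^{n-j-l}}\,\frac{|\widehat{g_j}|^2+|\widehat{f_l}|^2}{2}\,d\xi
\le\frac{2^nA}{2}\Big(\sum_j\norm{g_j}^2+\sum_l\norm{f_l}^2\Big)\le2^nA.
$$
Hence $\norm{B_n}\le2^nA$. Since the sets $E_j\times F_l$ are disjoint, shifting the index $n$ gives
\begin{equation}\label{eq:HS}
\sum_n2^{n(r-2)}\norm{H_n}_{\gS^2}^2\le\sum_{j,l}2^{r(j+l)}\iint_{E_j\times F_l}b(x-y)\,dx\,dy,
\end{equation}
and the right side is the double integral in \eqref{eq:split}.

Each $H_n$ is Hilbert--Schmidt and $\norm{B_n}\to0$ as $n\to-\infty$, so $W_1TW_2$ is compact. Write its non-zero singular values as $s_i=\norm{W_1TW_2e_i}$ with $(e_i)$ orthonormal. Given $i$, choose $n$ with $2^{n+1}A\le s_i<2^{n+2}A$. Then $\norm{H_ne_i}\ge s_i-2^nA\ge s_i/2$, and therefore
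$$
s_i^r\le4^{r-1}A^{r-2}\sum_{n\in\Z}2^{n(r-2)}\norm{H_ne_i}^2.
$$
Summing over $i$ and using \eqref{eq:HS}, we obtain \eqref{eq:split}.
\end{proof}

To produce decompositions satisfying \eqref{eq:hyp}, we fix an even, real function $\phi\in C_c^\infty(\R)$ with
\begin{equation}\label{eq:phi}
\phi=1\ \text{ on }[-1,1],\qquad\int_\R\phi(t)\,dt=0.
\end{equation}
The Schwartz function $\Phi(u)=\int_\R\phi(t)e^{-itu}\,dt$ vanishes at the origin. Thus $|\Phi(u)|\le C\min(|u|,|u|^{-1})$, and
\begin{equation}\label{eq:Phi}
\sup_{u\in\R}\,\sum_{n\in\Z}|\Phi(2^nu)|<\infty.
\end{equation}
For mixed norms we will also need the Hardy--Littlewood--Sobolev inequality \cite[Thm.~4.3]{LL}: if $0\le\gamma<n$ and $2/s+\gamma/n=2$, then
\begin{equation}\label{eq:HLS}
\iint_{\R^n\times\R^n}\frac{|F(x)|\,|G(y)|}{|x-y|^\gamma}\,dx\,dy\le C\norm{F}_{L^s}\norm{G}_{L^s}.
\end{equation}
For compact surfaces only the trivial case $\gamma=0$ occurs.

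\begin{proposition}\label{prop:graph}
Let $d\ge1$, let $a\in L^\infty(\R^d)$, and let $h:\R^d\to\R$ be measurable. Assume that for $t\neq0$ the operator $U(t)=a(D)e^{ith(D)}$ has a convolution kernel $K(t,\cdot)$ with $|K(t,x)|\le C|t|^{-d/2}$, and set
$$
(Tf)(t)=\int_\R U(t-t')f(t')\,dt'.
$$
If $d+1<r\le d+2$ and $2/p+d/r=1$, then for all simple $W_1,W_2$ on $\R\times\R^d$,
$$
\norm{W_1TW_2}_{\gS^r}\le C\norm{W_1}_{L^p_tL^r_x}\norm{W_2}_{L^p_tL^r_x}.
$$
\end{proposition}

\begin{proof}
Inserting $\phi(2^{-n}(t-t'))$ and $1-\phi(2^{-n}(t-t'))$ in the integral splits $T$ as in Proposition \ref{prop:split}, with
$$
m_n(\tau,\xi)=2^na(\xi)\,\Phi\big(2^n(\tau-h(\xi))\big),\qquad k_n(t,x)=\big(1-\phi(2^{-n}t)\big)K(t,x).
$$
The first condition in \eqref{eq:hyp} follows from \eqref{eq:Phi}. As for the second, since $r>2$,
$$
\sum_n2^{n(r-2)}|k_n(t,x)|^2\le C|t|^{-d}\sum_{2^n<|t|}2^{n(r-2)}\le C|t|^{r-2-d}.
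$$
Consequently,
$$
\norm{W_1TW_2}_{\gS^r}^r\le C\iint_{\R\times\R}\frac{\norm{W_1(t)}_{L^r_x}^r\norm{W_2(t')}_{L^r_x}^r}{|t-t'|^{d+2-r}}\,dt\,dt'.
$$
We conclude by \eqref{eq:HLS} with $\gamma=d+2-r\in[0,1)$ and $s=p/r$.
\end{proof}

We pass from Schatten bounds to orthonormal systems by the duality argument of \cite{FLLS} and \cite[Lemma 3]{FS}, whose proof we include. It rests on the following formula, valid for any bounded operator $B$ between Hilbert spaces and $1\le\alpha<\infty$:
\begin{equation}\label{eq:var}
\norm{BB^*}_{\gS^\alpha}=\norm{B^*B}_{\gS^\alpha}=\sup\sum_j\nu_j\norm{Bf_j}^2.
\end{equation}
The supremum is over finite orthonormal systems $(f_j)$ and numbers $\nu_j\ge0$ with $\norm{\nu}_{\ell^{\alpha'}}\le1$. Indeed, both norms equal $\norm{B}_{\gS^{2\alpha}}^2$. They dominate the supremum by H\"older's inequality and Jensen's inequality $\langle f_j,B^*Bf_j\rangle^\alpha\le\langle f_j,(B^*B)^\alpha f_j\rangle$. Conversely, if the supremum is finite, the spectral subspace of $B^*B$ for each interval $[\epsilon,\infty)$ is finite-dimensional, and we may take eigenfunctions of $B^*B$ for the $f_j$.

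\begin{lemma}[Duality]\label{lem:duality}
Let $\cE$ be a continuous linear map from a Hilbert space $\gH$ to $L^2_{\rm loc}(\R\times\R^d)$. Let $1\le p,q\le\infty$ and $1\le\alpha<\infty$. If
\begin{equation}\label{eq:dual1}
\norm{W_1\cE\cE^*W_2}_{\gS^\alpha}\le C\norm{W_1}_{L^{2p'}_tL^{2q'}_x}\norm{W_2}_{L^{2p'}_tL^{2q'}_x}
\end{equation}
for all simple $W_1,W_2$, then for every orthonormal system $(f_j)$ in $\gH$ and all $(\nu_j)\subset\C$,
\begin{equation}\label{eq:dual2}
\norm{\rho_\nu}_{L^p_tL^q_x}\le C\norm{\nu}_{\ell^{\alpha'}},\qquad\text{where }\rho_\nu:=\sum_j\nu_j|\cE f_j|^2.
\end{equation}
Conversely, \eqref{eq:dual2} implies \eqref{eq:dual1} for all $W_1,W_2\in L^{2p'}_tL^{2q'}_x$.
\end{lemma}

\begin{proof}
By $|\rho_\nu|\le\rho_{|\nu|}$ and monotone convergence, it suffices to consider finite systems and $\nu_j\ge0$. Formula \eqref{eq:var} with $B=W\cE$ reads
$$
\norm{W\cE\cE^*\overline W}_{\gS^\alpha}=\sup\int|W|^2\rho_\nu.
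$$
The norm of $\rho_\nu\ge0$ can be computed by testing against non-negative simple functions, so \eqref{eq:dual1} implies \eqref{eq:dual2}. Conversely, \eqref{eq:dual2} and H\"older's inequality show that $W\cE$ is bounded and that $\norm{W\cE}_{\gS^{2\alpha}}^2\le C\norm{W}^2_{L^{2p'}_tL^{2q'}_x}$. It remains to write $W_1\cE\cE^*W_2=(W_1\cE)(\overline{W_2}\cE)^*$.
\end{proof}

In the proofs below we keep the notation $\rho_\nu$ and assume, as we may, that the systems are finite and $\nu_j\ge0$.

\section{Restriction theorems}\label{sec:restriction}

\subsection{The restriction theorem for compact surfaces}

The following statement combines Theorems 2 and 4 of \cite{FS}.

\begin{theorem}[Frank--Sabin restriction theorem---compact case]\label{thm:compact}
Let $S$ be a smooth compact hypersurface in $\R^N$, $N\ge2$, whose Gauss curvature vanishes nowhere. Let $1\le q\le(N+1)/2$ and $\alpha=(N-1)q/(N-q)$. There is a constant $C$, depending only on $S$ and $q$, such that
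\begin{equation}\label{eq:compact-ON}
\Big\|\sum_j\nu_j|\cE_Sf_j|^2\Big\|_{L^{q'}(\R^N)}\le C\norm{\nu}_{\ell^{\alpha'}}
\end{equation}
for every finite or infinite orthonormal system $(f_j)$ in $L^2(S,d\sigma)$ and all $(\nu_j)\subset\C$, and
\begin{equation}\label{eq:compact-Schatten}
\norm{W_1T_SW_2}_{\gS^\alpha}\le C\norm{W_1}_{L^{2q}(\R^N)}\norm{W_2}_{L^{2q}(\R^N)}
\end{equation}
for all $W_1,W_2\in L^{2q}(\R^N)$.
\end{theorem}

Curvature enters only through the classical stationary phase bound \cite[Ch.~VIII, Sec.~3.1]{Stein93}: if $\psi$ is smooth and compactly supported on a hypersurface with non-vanishing Gauss curvature, then
\begin{equation}\label{eq:decay}
\Big|\int e^{iy\cdot\eta}\psi(\eta)\,d\sigma(\eta)\Big|\le C|y|^{-(N-1)/2},\qquad y\in\R^N.
\end{equation}

\subsection{Proof of Theorem \ref{thm:compact}}

By Lemma \ref{lem:duality}, it suffices to prove \eqref{eq:compact-ON}. Note that $\alpha'=(N-1)q'/N$.

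\medskip
\noindent\emph{Step 1.} Let $q=(N+1)/2$, so that $\alpha=N+1$, and put $d=N-1$. The operator $T_S$ is convolution with $(2\pi)^{-N}\int_Se^{iy\cdot\eta}\,d\sigma(\eta)$. Take a finite smooth partition of unity on $S$, with each function supported in a patch that becomes a graph $\{(h(\xi),\xi)\}$ after a rotation. Then $T_S$ is a finite sum of convolution operators whose kernels, in the rotated coordinates $y=(t,x)$, are
$$
K(t,x)=(2\pi)^{-d}\int_{\R^d}e^{i(x\cdot\xi+th(\xi))}a(\xi)\,d\xi,\qquad a\in C_c^\infty(\R^d).
$$
By \eqref{eq:decay}, $|K(t,x)|\le C|t|^{-d/2}$. Proposition \ref{prop:graph} with $p=r=N+1$ applies to each piece and gives \eqref{eq:compact-Schatten} for simple $W_1,W_2$. By Lemma \ref{lem:duality},
\begin{equation}\label{eq:endpoint}
\norm{\rho_\nu}_{L^{(N+1)/(N-1)}}\le C\norm{\nu}_{\ell^{(N+1)/N}}.
\end{equation}
(If $S$ has a boundary, apply this argument to $\psi\,d\sigma$ on a slightly larger surface, where $\psi\ge0$ is a smooth cutoff equal to $1$ on $S$, and extend the $f_j$ by zero.)

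\medskip
\noindent\emph{Step 2.} Bessel's inequality in $L^2(S)$ gives $\sum_j|\cE_Sf_j(x)|^2\le(2\pi)^{-N}\sigma(S)$ for every $x$. This proves the case $q=1$. If $1<q<(N+1)/2$, put $\kappa=q'(N-1)/(N+1)>1$. H\"older's inequality in $j$ yields
$$
\rho_\nu^\kappa\le\Big(\sum_j|\cE_Sf_j|^2\Big)^{\kappa-1}\sum_j\nu_j^\kappa|\cE_Sf_j|^2\le C\rho_{\nu^\kappa}.
$$
Applying \eqref{eq:endpoint} to the coefficients $\nu_j^\kappa$, we get
$$
\norm{\rho_\nu}_{L^{q'}}^\kappa\le C\norm{\rho_{\nu^\kappa}}_{L^{(N+1)/(N-1)}}\le C\norm{\nu^\kappa}_{\ell^{(N+1)/N}}=C\norm{\nu}_{\ell^{\alpha'}}^\kappa,
$$
which is \eqref{eq:compact-ON}.\qed

\subsection{Optimality of the Schatten exponent}

The exponent $\alpha$ is optimal by \cite[Thm.~6]{FS}. This can also be seen from a standard example. For large $R$, choose about $R^{N-1}$ disjoint caps in $S$, of diameter at most $1/R$ and area comparable to $R^{1-N}$. Let $f_j$ be their $L^2$-normalized characteristic functions. For $|x|\le R$ the phase $x\cdot\xi$ varies by at most $1$ on each cap, so $|\cE_Sf_j(x)|^2\ge cR^{1-N}$ and $\sum_j|\cE_Sf_j(x)|^2\ge c$. If \eqref{eq:compact-ON} holds with $\ell^\beta$ on the right, then $R^{N/q'}\le CR^{(N-1)/\beta}$ for all large $R$, and hence $\beta\le\alpha'$.

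\section{Strichartz inequalities}\label{sec:strichartz}

From now on $Q(\xi)=\sum_k\pm\xi_k^2$, with an arbitrary choice of signs. On $\R^d$, the unitary operator $e^{-itQ(D)}$ has for $t\neq0$ the convolution kernel
\begin{equation}\label{eq:gauss}
c_\pm|t|^{-d/2}e^{iQ(x)/(4t)},
\end{equation}
where the constant depends only on $Q$ and on the sign of $t$.

For $Q(\xi)=|\xi|^2$ the next result is \eqref{eq:intro-Str}, that is, \cite[Thm.~8]{FS}. Lemma \ref{lem:duality} turns it into the Schatten bound \cite[Thm.~9]{FS}. The case $p=q$ is the restriction theorem for paraboloids of any signature, which is Case I in \cite[Thms.~3 and 5]{FS}.

\begin{theorem}[Orthonormal Strichartz inequality---full range]\label{thm:strichartz}
Let $d\ge1$, $1\le q<(d+1)/(d-1)$ and $2/p+d/q=d$. There is a constant $C$, depending only on $d$ and $q$, such that
$$
\Big\|\sum_j\nu_j|e^{-itQ(D)}f_j|^2\Big\|_{L^p_tL^q_x(\R\times\R^d)}\le C\norm{\nu}_{\ell^{2q/(q+1)}}
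$$
for every finite or infinite orthonormal system $(f_j)$ in $L^2(\R^d)$ and all $(\nu_j)\subset\C$.
\end{theorem}

\begin{proof}
Let $(\cE f)(t)=e^{-itQ(D)}f$ and $q_1=1+2/d$. By \eqref{eq:gauss}, Proposition \ref{prop:graph} applies to $T=\cE\cE^*$, with $a=1$ and $h=-Q$. If $q\ge q_1$, then $r=2q'$ satisfies
$$
d+1<r\le d+2,\qquad\frac2{2p'}+\frac dr=1,\qquad r'=\frac{2q}{q+1},
$$
and the claim follows from Proposition \ref{prop:graph} and Lemma \ref{lem:duality}.

For $q=1$ the claim is the identity $\int\rho_\nu(t,x)\,dx=\sum_j\nu_j$. For $1<q<q_1$, write $1/q=1-\theta+\theta/q_1$, and put $\beta=2q/(q+1)$, $\beta_1=2q_1/(q_1+1)$. Then $1/p=\theta/q_1$ and $1/\beta=1-\theta+\theta/\beta_1$. H\"older's inequality, applied in $j$, in $x$ and in $t$, gives
\[
\norm{\rho_\nu}_{L^p_tL^q_x}\le\norm{\rho_{\nu^\beta}}_{L^\infty_tL^1_x}^{1-\theta}\norm{\rho_{\nu^{\beta/\beta_1}}}_{L^{q_1}_{t,x}}^\theta\le C\Big(\sum_j\nu_j^\beta\Big)^{1-\theta+\theta/\beta_1}=C\norm{\nu}_{\ell^\beta}.\qedhere
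\]
\end{proof}

\section{Uniform Sobolev estimates and the remaining quadratic surfaces}\label{sec:sobolev}

\subsection{Resolvent bounds}

Proposition \ref{prop:split} applies to resolvents as well. Part (ii) below is \cite[Thm.~12]{FS}, the Schatten version of an inequality of Kenig, Ruiz and Sogge \cite{KRS}. Part (i) will be used for cones and hyperboloids.

\begin{theorem}[Schatten bounds for resolvents]\label{thm:resolvent}
Let $N\ge2$. The following bounds hold on $L^2(\R^N)$, with $C$ independent of $z$, $W_1$ and $W_2$.
\begin{enumerate}
\item[(i)] If $N\le r\le N+1$, $r>2$ and $z\in\C\setminus\R$, then
$$
\norm{W_1(Q(D)-z)^{-1}W_2}_{\gS^r}\le C|z|^{-1+N/r}\norm{W_1}_{L^r}\norm{W_2}_{L^r}.
$$
\item[(ii)] If $\max(N/2,4/3)\le q\le(N+1)/2$, $r=(N-1)q/(N-q)$ and $z\in\C\setminus[0,\infty)$, then
$$
\norm{W_1(-\Delta-z)^{-1}W_2}_{\gS^r}\le C|z|^{-1+N/(2q)}\norm{W_1}_{L^{2q}}\norm{W_2}_{L^{2q}}.
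$$
\end{enumerate}
\end{theorem}

We use van der Corput's lemma \cite[Ch.~VIII, Sec.~1.2]{Stein93}: if $\psi$ is real and smooth, $|\psi''|\ge\lambda$ on an interval, and $g$ is smooth with compact support in that interval, then $|\int e^{i\psi}g|\le C\lambda^{-1/2}\int|g'|$.

\begin{proof}
By density, scaling and taking adjoints, we may assume that $W_1,W_2$ are simple, $|z|=1$ and $\im z>0$. The value $z=-1$ in (ii) follows by passing to the limit.

Let $\chi(v)=\phi(v)-\phi(2v)$, which vanishes near the origin. If $N\ge3$, we require in addition to \eqref{eq:phi} that
\begin{equation}\label{eq:moment}
\int_0^\infty\chi(v)v^{-N/2}\,dv=(2^{N/2-1}-1)\int_0^\infty(1-\phi(v))v^{-N/2}\,dv=0.
\end{equation}
This is achieved by adding to $\phi$ a multiple of an even, real $\eta\in C_c^\infty(\{|v|>1\})$ with $\int\eta=0$ and $\int\eta(v)|v|^{-N/2}\,dv\neq0$.

\medskip
\noindent\emph{Step 1.} Insert $\phi(2^{-n}t)$ and $1-\phi(2^{-n}t)$ in
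$$
T:=(Q(D)-z)^{-1}=i\int_0^\infty e^{itz}e^{-itQ(D)}\,dt.
$$
The first part is the multiplier $m_n=i2^n\Phi_+(2^n(Q-z))$, where $\Phi_+(w)=\int_0^\infty\phi(t)e^{-itw}\,dt$. Since $\phi$ is even, $\Phi_+(0)=0$. Together with an integration by parts, this gives $|\Phi_+(w)|\le C\min(|w|,|w|^{-1})$ for $\im w\le0$. Thus the first condition in \eqref{eq:hyp} holds uniformly in $z$.

By \eqref{eq:gauss} and the identity $1-\phi(2^{-n}t)=\sum_{l>n}\chi(2^{-l}t)$, the second part has the kernel
$$
k_n(x)=ic_+\sum_{l>n}2^{l(1-N/2)}I_l,\qquad I_l=\int_0^\infty\chi(v)v^{-N/2}e^{i\Psi_l(v)}\,dv,
$$
where $\Psi_l(v)=2^{-l}u/v+2^lzv$ and $u=Q(x)/4$. The series converges uniformly in $x$ because $\im z>0$, so $k_n$ is bounded. Put
$$
J_r(x)=\sum_{l\in\Z}2^{l(r-N)/2}|I_l|.
$$
For $r>2$, the triangle inequality in $\ell^2$ gives $\sum_n2^{n(r-2)}|k_n|^2\le CJ_r^2$. By Proposition \ref{prop:split},
\begin{equation}\label{eq:J}
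\norm{W_1TW_2}_{\gS^r}^r\le C\iint|W_1(x)|^rJ_r(x-y)^2|W_2(y)|^r\,dx\,dy.
\end{equation}
This also holds for $r=2$, since $|k_n|\le CJ_2$ and $\norm{m_n}_{L^\infty}\to0$ as $n\to-\infty$.

\medskip
\noindent\emph{Step 2.} Assume that $u\neq0$, which is true for almost every $x$, and let $\lambda_l=\max(2^l,2^{-l}|u|)$. We claim that, uniformly in $u$ and $z$,
\begin{equation}\label{eq:Isum}
\sum_l\lambda_l^{1/2}|I_l|\le C,\qquad\text{and}\qquad\sum_l|I_l|\le C\quad\text{if }N\ge3.
\end{equation}
We always have $|I_l|\le C$, because $\im\Psi_l\ge0$. Moreover, $|\Psi_l|+|\Psi_l''|\le C\lambda_l$ on the support of $\chi$. Let $M$ be a large constant depending only on $\chi$. If $2^{-2l}|u|\notin[M^{-1},M]$, then one term of $\Psi_l'=2^lz-2^{-l}u/v^2$ dominates the other and $|\Psi_l'|\ge c\lambda_l$. An integration by parts then gives $|I_l|\le C\lambda_l^{-1}$.

The number of remaining indices $l$ is bounded. For these, $|\re\Psi_l''|\ge c\lambda_l$ on a fixed interval containing the support of the integrand, and the amplitude $\chi(v)v^{-N/2}e^{-2^lv\im z}$ has uniformly bounded variation. Van der Corput's lemma gives $|I_l|\le C\lambda_l^{-1/2}$.

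Each interval $[2^k,2^{k+1})$ contains $\lambda_l$ for at most two values of $l$, so $\sum_l\min(\lambda_l,\lambda_l^{-1})^{1/2}\le C$. The first bound in \eqref{eq:Isum} follows. If $N\ge3$, then \eqref{eq:moment} and $|e^{i\Psi_l}-1|\le|\Psi_l|$ give $|I_l|\le C\lambda_l$. Hence $|I_l|\le C\min(\lambda_l,\lambda_l^{-1/2})$, which yields the second bound.

\medskip
\noindent\emph{Step 3.} If $N<r\le N+1$, then
$$
J_r\le C\sum_{l<0}2^{l(r-N)/2}+\sum_{l\ge0}\lambda_l^{1/2}|I_l|\le C.
$$
If $r=N\ge3$, then $J_r\le C$ by the second bound in \eqref{eq:Isum}. In both cases \eqref{eq:J} proves (i).

In (ii) we have $u=|x|^2/4$, $r\ge2$ and $|r-N|\le1$. With $y=2^lu^{-1/2}$,
$$
2^{l(r-N)}=u^{(r-N)/2}y^{r-N}\le u^{(r-N)/2}\max(y,y^{-1})=u^{(r-N-1)/2}\lambda_l.
$$
By \eqref{eq:Isum}, $J_r(x)^2\le C|x|^{r-N-1}$. Now (ii) follows from \eqref{eq:J} and from \eqref{eq:HLS} with $\gamma=N+1-r$ and $s=2q/r$.
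\end{proof}

\subsection{Cones and hyperboloids}

Let $S=\{\xi\in\R^N\setminus\{0\}:Q(\xi)=c\}$. We define $\cE_S$ and $T_S$ with the measure $d\mu=|\nabla Q|^{-1}d\sigma$ in place of $d\sigma$.

\begin{theorem}[Frank--Sabin restriction theorem---cones and hyperboloids]\label{thm:quadrics}
Let $r>2$. Assume either that $c=0$ and $r=N$, or that $c=-1$ and $N\le r\le N+1$. Then
$$
\norm{W_1T_SW_2}_{\gS^r}\le C\norm{W_1}_{L^r}\norm{W_2}_{L^r}
\qquad\text{and}\qquad
\Big\|\sum_j\nu_j|\cE_Sf_j|^2\Big\|_{L^{(r/2)'}}\le C\norm{\nu}_{\ell^{r'}}
$$
for all $W_1,W_2\in L^r(\R^N)$, all orthonormal systems $(f_j)$ in $L^2(S,d\mu)$ and all $(\nu_j)\subset\C$.
\end{theorem}

\begin{proof}
Let $W$ be simple. For $\epsilon>0$ put $\delta_\epsilon=\pi^{-1}\im(Q-c-i\epsilon)^{-1}\ge0$ and $B_\epsilon=\delta_\epsilon(D)^{1/2}\overline W$. Under either assumption, $|c\pm i\epsilon|^{-1+N/r}\le1$. Thus Theorem \ref{thm:resolvent}(i) gives $\norm{B_\epsilon^*B_\epsilon}_{\gS^r}\le C\norm{W}_{L^r}^2$.

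By the coarea formula, $\int F\delta_\epsilon\,d\xi\to\int_SF\,d\mu$ as $\epsilon\to0$ for all $F\in C_c(\R^N\setminus\{0\})$. For $g\in L^2(\R^N)$ the Fourier transform of $\overline Wg$ is continuous, so its restriction $Bg$ to $S$ satisfies
$$
\norm{Bg}_{L^2(S,d\mu)}^2\le\liminf_{\epsilon\to0}\norm{B_\epsilon g}^2.
$$
Hence $B$ is bounded, and $\norm{B^*B}_{\gS^r}\le C\norm{W}_{L^r}^2$ by \eqref{eq:var}. Since $B^*=W\cE_S$ on $L^1\cap L^2(S,d\mu)$, the map $\cE_S$ extends continuously from $L^2(S,d\mu)$ to $L^2_{\rm loc}(\R^N)$, with $\norm{W\cE_S}_{\gS^{2r}}\le C\norm{W}_{L^r}$. This gives the first inequality for simple $W_1,W_2$, and Lemma \ref{lem:duality} completes the proof.
\end{proof}

\begin{remark}
Theorem \ref{thm:quadrics} covers Cases II and III(ii)--(iii) of \cite[Thms.~3 and 5]{FS}, with $r=2q$. Case III(i) is the sphere, and it follows from Theorem \ref{thm:compact} because $\alpha\le2q$. For the cone, the condition $N\ge3$ is necessary: when $N=2$ the measure $\mu$ is infinite near the origin, so $\widehat g|_S\notin L^2(S,d\mu)$ for any $g\in L^1(\R^2)$ with $\widehat g(0)\neq0$.
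\end{remark}

\end{document}
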